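\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{mathtools, amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ld}{\lambda}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Coupling Proof for Local Time Driven Jumps]{A Coupling Proof of
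Propagation of Chaos for Brownian Particles with Local Time Driven Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian particles on the line whose jump rates are raised by
their collision local times and relax exponentially. Argentieri and
\v{Z}itkovi\'c proved that this system is well posed and obtained its
mean-field limit by compactness. We give a short proof of their theorem by
synchronous coupling. An elementary heat-kernel bound shows that, in the
mean, collision local time is a Lipschitz function of the jump rates. The
same bound rules out explosion, the nonlinear process is obtained by Picard
iteration, and propagation of chaos follows from Gronwall's lemma. The proof
does not need uniform integrability of the initial intensities. For
independent initial data and interaction strength $\kappa/N$, it gives the
rate $N^{-1/2}$ in total variation for the paths of the positions.
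\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}
We consider $N$ Brownian particles on the line that also jump, at rates which
rise during collisions and decay at all other times:
\[
  \dd X^i_t = \dd B^i_t + \int_E z\,\mu^i(\dd t,\dd z),\qquad
  \dd\ld^i_t = -\ld^i_t\,\dd t + \gamma_N\sum_{j\ne i}\dd\ell^{i,j}_t .
\]
Here $\nu$ is a probability measure on $E=\R\setminus\{0\}$, the jump measure
$\mu^i$ has compensator $\ld^i_t\,\dd t\,\nu(\dd z)$, and $\ell^{i,j}$ is the
occupation density of $X^i-X^j$ at zero. Argentieri and \v{Z}itkovi\'c
\cite{AZ26} introduced this system and showed that it is well posed. Their
main theorem says that, when $N\gamma_N\to\kappa$, chaos propagates, with the
limit
\[
  \dd X_t = \dd B_t + \int_E z\,\mu(\dd t,\dd z),\qquad
  \dd\ld_t = \bigl(\kappa\,u(t,X_t)-\ld_t\bigr)\,\dd t .
\]
In these equations $\mu$ has compensator $\ld_t\,\dd t\,\nu(\dd z)$, and
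$u(t,\cdot)$ is the density of $X_t$.

The proof in \cite{AZ26}, which is the only one we know of, has four parts.
It bounds the intensities by Lyapunov functions chosen so that local times
cancel in the Meyer--It\^o formula. It then proves tightness of the empirical
measures of pairs, identifies their limit points through martingale problems,
and shows that the nonlinear system has at most one solution. We prove the
whole theorem by comparing the particles directly with independent copies of
the limit. This needs no Lyapunov function, no It\^o or Tanaka formula, no
tightness and no identification of limit points.

Two observations make the comparison possible. First, although local time is
not a continuous function of the path, it is a Lipschitz function of the jump
rates in $L^1$ (Proposition~\ref{p-stab}). Second, the jumps caused by the
initial intensities are independent of the Brownian motions. They can
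therefore be revealed at time zero, after which the initial intensities
disappear from all local-time estimates. As a result we can drop the uniform
integrability assumed in \cite{AZ26}. For independent initial data we also
obtain a rate of convergence, a question left open there.

\medskip

Synchronous coupling goes back to McKean \cite{McK67}; see \cite{Szn91}. For
jump processes one drives both systems by the same Poisson measures and counts
the jumps that they do not share, as in Graham \cite{Gra92} and Br\'emaud and
Massouli\'e \cite{BM96}. Our Gronwall argument follows the pattern used for
mean-field Hawkes processes by Delattre, Fournier and Hoffmann \cite{DFH16}
and by Chevallier \cite{Che17}; see also Monmarch\'e \cite{Mon18}. In those
works a Lipschitz condition on the interaction is a hypothesis. The main point
of the present paper is that collision local times satisfy one.

Several ingredients are borrowed. The formula for the conditional collision
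local time of two independent copies (Lemma~\ref{l-cond}) comes from
Sznitman's work on Burgers' equation \cite{Szn86}, and for this model it is
\cite[Lemma~4.5]{AZ26}. Bounding local time by the number of Brownian pieces
is the idea of \cite[Lemma~C.1]{AZ26}. Our Lemma~\ref{l-heat} is a variant in
which jumps known at time zero are not counted. A common-noise coupling is
used in \cite[Proposition~4.8]{AZ26}, to compare two solutions of the
nonlinear system, and the passage between weak solutions and Poisson-driven
equations is the standard one, also used there. Our division of the jumps into
two kinds resembles the division into immigrants and offspring of Hawkes and
Oakes \cite{HO74}. The coupling of the initial data is taken from Hauray and
Mischler \cite{HM14}.

No result of \cite{AZ26} is assumed. Apart from basic probability, we quote
only the joint continuity of Brownian local time \cite{Tro58} and the
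classical Poisson representation of point processes
(Proposition~\ref{p-rep}).

\subsection{Outline}
Section~\ref{s-model} states the theorem, proves the heat-kernel bound and
deduces well-posedness of the finite system. Section~\ref{s-bounds} contains
the Lipschitz estimate. It is applied to the nonlinear system in
Section~\ref{s-nonlin} and to propagation of chaos in Section~\ref{s-chaos}.
Two short appendices contain the standard constructions.

\subsection{Notation and conventions}
Let $[N]:=\{1,\dots,N\}$ and $\norm{f}_t:=\sup_{s\le t}|f_s|$. All filtrations
are augmented in the usual way. A \emph{step process} has right-continuous,
piecewise constant paths with finitely many jumps in bounded time. A
\emph{point measure} is a sum of unit masses. With
$h_n:=\frac n2\mathbf 1_{(-1/n,1/n)}$, the local time of a path $Z$ at zero is
\[
  \ell_t(Z):=\lim_{n\to\infty}\int_0^t h_n(Z_s)\,\dd s .
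\]
For a continuous path $l$ of finite variation with $l_0=0$, put
\begin{equation}\label{Theta}
  \Theta_t(l):=\int_0^t e^{-(t-s)}\,\dd l_s
  = l_t-\int_0^t e^{-(t-s)}\,l_s\,\dd s .
\end{equation}
Thus $\norm{\Theta(l)}_t\le2\norm{l}_t$, and $0\le\Theta_t(l)\le l_t$ if $l$
is nondecreasing. The path spaces of a particle and of a pair are
\[
  \Omega_1:=D(\R_+,\R)\times C(\R_+,\R)\times C(\R_+,\R_+),\qquad
  \Omega_2:=\Omega_1\times\Omega_1\times C_\uparrow ,
\]
where $\R_+=[0,\infty)$ and $C_\uparrow$ consists of the continuous
nondecreasing paths that start at zero. We use the $J_1$ topology on $D$,
locally uniform convergence for continuous paths, and weak convergence for
probability measures.

\subsection{Use of generative AI}
This paper, including its proofs, was written by Claude, an AI model made by
Anthropic.

\section{The model and its first properties}\label{s-model}

\subsection{Model and main result}
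Fix $\nu$. For $N\ge2$, let $\gamma_N\ge0$, and let $\eta_N$ be the law of the
initial data $(X^i_0,\ld^i_0)_{i\in[N]}$ on $(\R\times\R_+)^N$. The sequence
$(\eta_N)$ is \emph{$\eta_0$-chaotic} if, for each $k$, its $k$-particle
marginals converge weakly to $\eta_0^{\otimes k}$. Solutions of the two
systems are understood as in \cite{AZ26}; see Definitions~\ref{d-sol}
and~\ref{d-nl} below. Suppressing the dependence on $N$, we write
$Y^i:=(X^i,B^i,\ld^i)$ and $Y^{i,j}:=(Y^i,Y^j,\ell^{i,j})$, and we set
\[
  Q_N:=\frac1N\sum_{i=1}^N\delta_{Y^i},\qquad
  R_N:=\frac1{N(N-1)}\sum_{i\ne j}\delta_{Y^{i,j}} .
\]

\begin{theorem}\label{t-main}
For any $N\ge2$, $\gamma_N\ge0$ and $\eta_N$, the $N$-particle system has a
solution, no solution explodes, and all solutions have the same law.

Assume that $N\gamma_N\to\kappa\in[0,\infty)$, that the $\eta_N$ are
exchangeable and $\eta_0$-chaotic, and that
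$\int y\,\eta_0(\dd x,\dd y)<\infty$.
\begin{enumerate}[(a)]
\item\label{i-nl} The nonlinear system with initial law $\eta_0$ has a unique
  solution $P$.
\item\label{i-chaos} Let $P_2$ be the law on $\Omega_2$ of two independent
  particles with law $P$ and their collision local time. Then $Q_N\to P$ and
  $R_N\to P_2$ in probability. The law of $(Y^1,\dots,Y^k)$ tends to
  $P^{\otimes k}$ for every $k$, and the law of $Y^{1,2}$ tends to $P_2$.
\item\label{i-rate} If $\eta_N=\eta_0^{\otimes N}$ and $k\le N$, the total
  variation distance between the law of $(X^1,\dots,X^k)$ on $[0,T]$ and its
  counterpart under $P^{\otimes k}$ is at most
  \[
    Ck\bigl(N^{-1/2}+|N\gamma_N-\kappa|\bigr),
  \]
  where $C$ depends only on $T$ and $\sup_N N\gamma_N$.
\end{enumerate}
\end{theorem}

This contains Theorems~2.1 and~5.6 of \cite{AZ26}. Those theorems assume that
the initial intensities are uniformly integrable, which gives
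$\int y\,\dd\eta_0<\infty$ by Fatou's lemma. The latter condition is
necessary for \ref{i-nl}, since Definition~\ref{d-nl} requires
$\E\ld_0<\infty$.

\subsection{Heuristics}
Run a pair of particles twice, with the same noise but different jump rates.
The two runs agree until one of them makes a jump that the other does not. The
probability of such a jump is at most the $L^1$ distance between the rates.
Afterwards we make no attempt to compare the paths. It is enough that each run
gains only a bounded amount of local time, in conditional mean.

That amount grows with the jump rate, so an unbounded $\ld_0$ would spoil the
Lipschitz constant. However, a jump can only increase the bound on the density
of a particle if it reacts to the Brownian motion. The jumps produced by the
term $e^{-t}\ld_0$ of the intensity do not react to it. The next definition
sets them apart.

\subsection{Piecewise Brownian processes}\label{ss-pwb}
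\begin{definition}
A process $Z$ is \emph{piecewise Brownian with rate $r$} in a filtration
$\bG=(\sG_t)$ if $Z=\xi+W+V$, where
\begin{enumerate}[(i)]
\item $\xi$ is a step process whose entire path is $\sG_0$-measurable;
\item $W$ is a $\bG$-Brownian motion with variance parameter $1$ or $2$;
\item $V$ is an adapted step process, and the process that counts its jumps
  has compensator $\int_0^\cdot r_s\,\dd s$.
\end{enumerate}
\end{definition}

By Trotter's theorem \cite{Tro58}, $W$ almost surely has a jointly continuous
occupation density $L_t(x)$. If $\xi+V$ takes the value $c_k$ on
$[s_k,s_{k+1})$, then
\[
  \ell_t(Z-x)=\sum_k
  \bigl(L_{t\wedge s_{k+1}}(x-c_k)-L_{t\wedge s_k}(x-c_k)\bigr).
\]
So $\ell_t(Z-x)$ exists and is continuous in $(t,x)$, outside a null set that
depends only on $W$. All our local-time and density estimates come from the
following lemma, in which $g(t):=1/(2\sqrt t)$.

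\begin{lemma}\label{l-heat}
Let $Z$ be piecewise Brownian with rate $r$, let $h\ge0$ be a Borel function
with $\int h\le1$, and let $\sigma$ be a stopping time. Let $H$ be either
$\int_0^\cdot h(Z_s)\,\dd s$ or $\ell(Z)$. Then, on $\{\sigma<t\}$,
\begin{align}
  \E[h(Z_t)\mid\sG_\sigma]
  &\le g(t-\sigma)
  +\E\Bigl[\int_\sigma^t g(t-s)\,r_s\,\dd s\Bigm|\sG_\sigma\Bigr],
  \label{heat}\\
  \E[H_t-H_\sigma\mid\sG_\sigma]
  &\le\sqrt t\,\Bigl(1+\E\Bigl[\int_\sigma^t r_s\,\dd s\Bigm|\sG_\sigma\Bigr]
  \Bigr).\label{occ}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma_0:=\sigma$, and let $\sigma_1<\sigma_2<\cdots$ be the subsequent
jump times of $V$. Almost surely $V$ does not jump at time $t$. Hence, on
$\{\sigma<t\}$,
\[
  h(Z_t)\le\sum_{k\ge0}\ind{\sigma_k<t}\,h(\xi_t+V_{\sigma_k}+W_t).
\]
Given $\sG_{\sigma_k}$, on $\{\sigma_k<t\}$, the argument of $h$ in the $k$-th
term is Gaussian with variance at least $t-\sigma_k$. Its density is therefore
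at most $g(t-\sigma_k)$, and
\[
  \E[h(Z_t)\mid\sG_\sigma]
  \le\E\Bigl[\sum_{k\ge0}\ind{\sigma_k<t}\,g(t-\sigma_k)\Bigm|\sG_\sigma\Bigr].
\]
Replacing the sum over $k\ge1$ by its compensator gives \eqref{heat}. Since
$\int_0^tg=\sqrt t$, integrating \eqref{heat} in time gives \eqref{occ} for
the first choice of $H$. For $H=\ell(Z)$, take $h=h_n$ and apply Fatou's
lemma.
\end{proof}

\subsection{Particle dynamics}
\begin{definition}\label{d-sol}
A \emph{solution} of the $N$-particle system consists of the following objects
on a filtered probability space: $\sF_0$-measurable initial data with law
$\eta_N$, an $N$-dimensional Brownian motion $B$, and adapted point measures
$\mu^1,\dots,\mu^N$ on $(0,\infty)\times E$. The atoms of these measures occur
one at a time, at times $T_1<T_2<\cdots$, with $T_n:=\infty$ if there are
fewer than $n$ atoms. For $t<\zeta:=\sup_nT_n$, we put
\[
  X^i_t=X^i_0+B^i_t+\int_{(0,t]\times E}z\,\mu^i(\dd s,\dd z),\qquad
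  \ld^i_t=e^{-t}\ld^i_0+\gamma_N\sum_{j\ne i}\Theta_t(\ell^{i,j}),
\]
where $\ell^{i,j}:=\ell(X^i-X^j)$. We require that, for all $i$ and $n$, the
measure $\ind{s\le T_n}\,\mu^i(\dd s,\dd z)$ has compensator
$\ind{s\le T_n}\,\ld^i_s\,\dd s\,\nu(\dd z)$. The solution \emph{does not
explode} if $\zeta=\infty$ almost surely.
\end{definition}

\subsection{Existence up to explosion}\label{ss-exist}
A \emph{noise} is a family $\omega^i=(X^i_0,\ld^i_0,B^i,\Pi^i)$, $i\in[N]$, in
which the $B^i$ are Brownian motions and the $\Pi^i$ are Poisson random
measures on $(0,\infty)\times E\times\R$ with intensity
$\dd s\,\nu(\dd z)\,\dd y$. These processes are independent of each other and
of a $\sigma$-field $\sF_0$ for which the initial data are measurable. Except
in Section~\ref{s-chaos}, $\sF_0$ is generated by the initial data. Let $\bF$
be the filtration generated by $\sF_0$, the $B^i$ and the $\Pi^i$. We allow
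$N=1$, and then omit the index.

An \emph{excitation} is a nonnegative $\bF$-predictable process $a$ with
locally bounded paths. It \emph{accepts} an atom $(s,z,y)$ of $\Pi^i$ if
$-e^{-s}\ld^i_0<y\le a_s$. The accepted atoms define the position
\begin{align*}
  X^i[a]_t&:=\xi^i_t+B^i_t
  +\int z\,\ind{s\le t,\ 0<y\le a_s}\,\Pi^i(\dd s,\dd z,\dd y),\\
  \xi^i_t&:=X^i_0
  +\int z\,\ind{s\le t,\ -e^{-s}\ld^i_0<y\le0}\,\Pi^i(\dd s,\dd z,\dd y).
\end{align*}
Given $\sF_0$, the total number of jumps of $\xi^i$ is Poisson with mean
$\ld^i_0$. The jump measure of $X^i[a]$ has $\bF$-compensator
\begin{equation}\label{comp}
  (e^{-s}\ld^i_0+a_s)\,\dd s\,\nu(\dd z).
\end{equation}

Let $\bG$ be the filtration obtained from $\bF$ by revealing, at time zero,
the restrictions of all the $\Pi^i$ to $\{y\le0\}$. Then the $\xi^i$ are
$\sG_0$-measurable. By independence, $B$ is still a Brownian motion in $\bG$,
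and the restrictions of the $\Pi^i$ to $\{y>0\}$ keep their compensators.
Hence, for excitations $a,b$ and $i\ne j$,
\begin{equation}\label{rates}
  \begin{gathered}
  X^i[a]\text{ and }X^i[a]-X^j[b]\text{ are piecewise Brownian in }\bG,\\
  \text{with rates }a\text{ and }a+b,\text{ respectively.}
  \end{gathered}
\end{equation}
These rates do not involve the initial intensities.

We shall solve the equations $X^i=X^i[a^i]$ together with one of two rules:
\begin{align}
  a^i_t&=\gamma_N\sum_{j\ne i}\Theta_t\bigl(\ell(X^i-X^j)\bigr),
  \label{ruleN}\\
  a_t&=\kappa\int_0^te^{-(t-s)}\,v(s,X_s)\,\dd s .\label{rulev}
\end{align}
In \eqref{rulev} there is a single particle, and $v\ge0$ is a given Borel
function such that $\sqrt s\,v(s,x)$ is bounded on $(0,T]\times\R$ for every
$T$.

\begin{lemma}\label{l-build}
For either rule and almost every value of the noise, the equations have
exactly one solution up to the supremum $\zeta$ of its jump times
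$T_1<T_2<\cdots$. The equations on $[0,T_n]$ determine the first $n$ jumps.
The solution is $\bF$-adapted and is a measurable function of the noise. For
the rule \eqref{rulev}, $\zeta=\infty$.
\end{lemma}

This is the usual jump-by-jump construction; see Appendix~\ref{a-build}. By
\eqref{comp}, the rule \eqref{ruleN} produces a solution in the sense of
Definition~\ref{d-sol}, with $\ld^i_t=e^{-t}\ld^i_0+a^i_t$. We call it the
\emph{strong solution}.

\subsection{Non-explosion}
\begin{proposition}\label{p-nonexpl}
The strong solution does not explode, and $\E\int_0^ta^i_s\,\dd s<\infty$ for
all $i$ and $t$.
\end{proposition}

\begin{proof}
Put $a^{i,n}_s:=a^i_s\ind{s\le T_n}$ and
$m_n(t):=\sum_i\E\int_0^ta^{i,n}_s\,\dd s$. This is the mean number of atoms
with $y>0$ accepted by time $t\wedge T_n$, so $m_n\le n$. On $[0,T_n]$ we have
$X^i=X^i[a^{i,n}]$. Hence \eqref{ruleN}, \eqref{rates} and \eqref{occ} with
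$\sigma=0$ give
\[
  \sum_i\E a^{i,n}_t
  \le\gamma_N\sum_{i\ne j}\E\,\ell_t\bigl(X^i[a^{i,n}]-X^j[a^{j,n}]\bigr)
  \le\gamma_NN^2\sqrt t\,\bigl(1+m_n(t)\bigr).
\]
By Gronwall's lemma, $m_n(t)\le\exp(\gamma_NN^2t^{3/2})$ for every $n$. So
only finitely many atoms with $y>0$ are accepted before $t\wedge\zeta$. The
$\xi^i$ also have finitely many jumps, and therefore $\zeta=\infty$. The
second claim follows by letting $n\to\infty$ in the bound on $m_n$.
\end{proof}

\subsection{Uniqueness in law}
We use the classical representation theorem for point processes \cite{EL77}
in the following form. It is a special case of
\cite[Chapter~II, Theorems~7.4 and~6.3]{IW89}, as explained in
Appendix~\ref{a-rep}.

\begin{proposition}\label{p-rep}
Let a filtered probability space carry $\sF_0$-measurable initial data, an
$N$-dimensional Brownian motion $B$, and adapted point measures
$\mu^1,\dots,\mu^N$ with at most one atom in total at each time. Suppose that
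$\E\mu^i((0,t]\times E)<\infty$ for all $t$, and that $\mu^i$ has compensator
$(q^i_s-p^i_s)\,\dd s\,\nu(\dd z)$, where $p^i\le q^i$ are real predictable
processes. Then, on an extension of the space, there are $\Pi^1,\dots,\Pi^N$
that form a noise together with the initial data and $B$, and satisfy
\[
  \mu^i(\dd s,\dd z)=\int_\R\ind{p^i_s<y\le q^i_s}\,\Pi^i(\dd s,\dd z,\dd y).
\]
\end{proposition}

\begin{proof}[Proof of the first assertion of Theorem~\ref{t-main}]
The strong solution gives existence. Take any solution and fix $n$. Apply
Proposition~\ref{p-rep} to the measures $\ind{s\le T_n}\,\mu^i$, with
\[
  p^i_s=-e^{-s}\ld^i_0\,\ind{s\le T_n},\qquad
  q^i_s=(\ld^i_s-e^{-s}\ld^i_0)\,\ind{s\le T_n}.
\]
For the resulting noise, the equations $X^i=X^i[a^i]$ and \eqref{ruleN} hold
on $[0,T_n]$. By Lemma~\ref{l-build}, the first $n$ jumps are those of the
strong solution. So the initial data, $B$ and the first $n$ jumps have the
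same joint law for all solutions. As $n$ is arbitrary, every solution has the
law of the strong solution, and in particular does not explode.
\end{proof}

\section{Uniform bounds and stability}\label{s-bounds}
We draw two consequences from \eqref{occ}. The first uses the moment argument
of Khas'minskii \cite{Kha59}.

\subsection{Moments}
\begin{lemma}\label{l-square}
In the setting of Lemma~\ref{l-heat}, suppose that $r\le M$ on $[0,T]$ for a
constant $M$. Then $\E H_T^2\le2T(1+MT)^2$.
\end{lemma}

\begin{proof}
Let $K:=\sqrt T(1+MT)$. For $H=\int_0^\cdot h(Z_s)\,\dd s$, two applications
of \eqref{occ} give
\[
  \E H_T^2=2\int_0^T\E\bigl[h(Z_s)\,\E[H_T-H_s\mid\sG_s]\bigr]\,\dd s
  \le2K\,\E H_T\le2K^2 .
\]
Fatou's lemma extends the bound to $H=\ell(Z)$.
\end{proof}

\subsection{Stability}
\begin{proposition}\label{p-stab}
Let $a^1,a^2,b^1,b^2$ be excitations, with $b^1,b^2\le M$ on $[0,T]$ for a
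constant $M$. Put $\ell^a:=\ell(X^1[a^1]-X^2[a^2])$, define $\ell^b$ in the
same way, and let
\[
  \rho_t:=\E\int_0^t\bigl(|a^1_s-b^1_s|+|a^2_s-b^2_s|\bigr)\,\dd s .
\]
Then, for $t\le T$,
\begin{gather}
  \Prob\bigl(\norm{X^i[a^i]-X^i[b^i]}_t>0\bigr)\le\rho_t,\qquad i=1,2,
  \label{split}\\
  \E\norm{\ell^a-\ell^b}_t\le\sqrt T\,(3+4MT)\,\rho_t .\label{lip}
\end{gather}
\end{proposition}

\begin{proof}
Consider the atoms of $\Pi^i$, $i=1,2$, that are accepted by exactly one of
$a^i$ and $b^i$. Their mean number up to time $t$ is $\rho_t$. So the time
$\sigma$ of the first of them satisfies $\Prob(\sigma\le t)\le\rho_t$, which
proves \eqref{split}. The two local times are nondecreasing and agree on
$[0,\sigma]$, whence
\[
  \norm{\ell^a-\ell^b}_t
  \le\ind{\sigma<t}\bigl((\ell^a_t-\ell^a_\sigma)+(\ell^b_t-\ell^b_\sigma)\bigr).
\]
Apply \eqref{occ} to both increments. By \eqref{rates}, the rate is at most
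$2M+|a^1-b^1|+|a^2-b^2|$ for the first and at most $2M$ for the second. Thus
\[
  \E\norm{\ell^a-\ell^b}_t
  \le\sqrt T\,\bigl(2(1+2MT)\,\Prob(\sigma<t)+\rho_t\bigr),
\]
and \eqref{lip} follows.
\end{proof}

No bound on $a^1$ and $a^2$ is required. This is why we shall need no a
priori estimate on the particle system that is uniform in $N$.

\section{The nonlinear system}\label{s-nonlin}
In this section $\kappa\ge0$ and $\eta_0$ are fixed, with
$\int y\,\dd\eta_0<\infty$. We solve the nonlinear system as a fixed-point
equation for the excitation.

\subsection{Definition}
\begin{definition}\label{d-nl}
A law $P$ on $\Omega_1$ is a \emph{solution of the nonlinear system} if, under
$P$, the coordinate process $(X,B,\ld)$ has the following properties in its
own filtration.
\begin{enumerate}[(i)]
\item The law of $(X_0,\ld_0)$ is $\eta_0$, $B$ is a Brownian motion, and
  $X-X_0-B$ is a step process.
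\item The jump measure of $X$ has compensator $\ld_s\,\dd s\,\nu(\dd z)$.
\item\label{i-mom} The function $s\mapsto\E\ld_s$ is locally bounded.
\item\label{i-feed} The variables $X_t$, $t>0$, have jointly measurable
  densities $u(t,\cdot)$, and almost surely
  \[
    \ld_t=e^{-t}\ld_0+\kappa\int_0^te^{-(t-s)}\,u(s,X_s)\,\dd s
    \quad\text{for all }t\ge0 .
  \]
\end{enumerate}
\end{definition}

\subsection{Densities}
We work on the canonical space of a one-particle noise with initial law
$\eta_0$. Let $\sA$ be the set of continuous excitations that are bounded on
each $[0,T]$ by a constant. Elements of $\sA$ are functions of the noise, so
they can be evaluated at any copy of it.

Let $a\in\sA$ and $t>0$. By \eqref{rates} and \eqref{heat} with $\sigma=0$,
the variable $X[a]_t$ has a bounded density. By Lebesgue's differentiation
theorem, a jointly measurable version of it is
\begin{equation}\label{dens}
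  u^a(t,x):=\liminf_{n\to\infty}\E\,h_n(x-X[a]_t)
  \le g(t)+\int_0^tg(t-s)\,\E a_s\,\dd s .
\end{equation}
Integrating in time, we get the deterministic bound
\begin{equation}\label{Abound}
  A^a_t:=\int_0^tu^a(s,X[a]_s)\,\dd s
  \le\sqrt t\,\Bigl(1+\int_0^t\E a_s\,\dd s\Bigr).
\end{equation}
Consequently $\Psi(a):=\kappa\,\Theta(A^a)$ defines a map from $\sA$ to $\sA$.

\subsection{Conditional collision local time}
\begin{lemma}\label{l-cond}
Let $a\in\sA$, and let $X^1,X^2$ be the values of $X[a]$ at independent noises
$\omega^1,\omega^2$. Then, for each $t$,
\[
  \E[\ell_t(X^1-X^2)\mid\omega^1]=A^a_t(\omega^1)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By independence,
\[
  \E\Bigl[\int_0^th_n(X^1_s-X^2_s)\,\dd s\Bigm|\omega^1\Bigr]
  =\int_0^t\bigl(h_n*u^a(s,\cdot)\bigr)(X^1_s)\,\dd s .
\]
The integrals on the left converge to $\ell_t(X^1-X^2)$ almost surely, and
also in $L^1$, by Lemma~\ref{l-square}. On the right,
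$h_n*u^a(s,\cdot)\to u^a(s,\cdot)$ almost everywhere, and hence almost surely
at the point $X^1_s$, which has a density. The integrands are bounded by the
right side of \eqref{dens}, which is integrable in time. So the right side
tends to $A^a_t(\omega^1)$ in $L^1$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{p-fixed}
The map $\Psi$ has a unique fixed point $a^*\in\sA$. It satisfies
$a^*_t\le\beta(t):=\kappa\sqrt t\,\exp(\frac23\kappa t^{3/2})$.
\end{proposition}

\begin{proof}
Let $a,b\in\sA$, with $b\le M$ on $[0,T]$. Evaluate both at independent noises
$\omega^1,\omega^2$, and let $\ell^a,\ell^b$ be the two collision local times.
Lemma~\ref{l-cond}, used at rational times, gives
$\norm{A^a-A^b}_t(\omega^1)\le\E[\norm{\ell^a-\ell^b}_t\mid\omega^1]$. By
\eqref{lip}, with $C=C(\kappa,M,T)$,
\begin{equation}\label{contr}
  \E\norm{\Psi(a)-\Psi(b)}_t\le C\int_0^t\E\norm{a-b}_s\,\dd s,
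  \qquad t\le T .
\end{equation}
Gronwall's lemma now gives uniqueness.

Since $\beta(t)=\kappa\sqrt t\,(1+\int_0^t\beta)$, the bound \eqref{Abound}
shows that $a\le\beta$ implies $\Psi(a)\le\beta$. So all the iterates
$\Psi^n(0)$ are bounded by $\beta$, and \eqref{contr} with $M=\beta(T)$ yields
$\E\norm{\Psi^{n+1}(0)-\Psi^n(0)}_T\le\beta(T)(CT)^n/n!$. Almost surely they
converge locally uniformly to some $a^*\in\sA$ with $a^*\le\beta$. By
\eqref{contr}, $\Psi(a^*)=a^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}\ref{i-nl}]
Let $P$ be the law of
\begin{equation}\label{Ystar}
  Y^*:=\bigl(X[a^*],\ B,\ (e^{-t}\ld_0+a^*_t)_{t\ge0}\bigr).
\end{equation}
By \eqref{comp} and Proposition~\ref{p-fixed}, $Y^*$ has all the properties in
Definition~\ref{d-nl} relative to $\bF$. They persist in the smaller
filtration generated by $Y^*$, because the Brownian motion, the jump measure
and its compensator are adapted to it. So $P$ is a solution.

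Conversely, take any solution. Then $X$ is piecewise Brownian with rate $\ld$,
with $\xi\equiv X_0$. By \eqref{heat} and \ref{i-mom}, the version
$u(t,x)=\liminf_n\E\,h_n(x-X_t)$ of its density is at most a constant times
$t^{-1/2}$ on each $(0,T]\times\R$. We may use this version in \ref{i-feed},
since, for each $s$, any two versions agree at $X_s$ almost surely. Put
$a_t:=\ld_t-e^{-t}\ld_0$. By \ref{i-mom}, Proposition~\ref{p-rep} applies with
$p_s=-e^{-s}\ld_0$ and $q_s=a_s$. It gives a noise for which $X=X[a]$, and
\eqref{rulev} holds with $v=u$. By Lemma~\ref{l-build} and the bound on $u$,
the process $a$ is an element of $\sA$, evaluated at this noise. Since
$u=u^a$, the rule \eqref{rulev} says that $a=\Psi(a)$. Hence $a=a^*$, and the
solution is $P$.
\end{proof}

\section{Coupling and propagation of chaos}\label{s-chaos}
We now work under the assumptions of the second part of
Theorem~\ref{t-main}. Fix $T>0$. The letter $C$ denotes constants that depend
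only on $T$ and $\sup_NN\gamma_N$. Limits are taken as $N\to\infty$.

\subsection{The coupling}
\begin{lemma}\label{l-init}
For each $N$ there is an exchangeable family of pairs
$(\chi^i,\bar\chi^i)_{i\in[N]}$ such that $(\chi^i)$ has law $\eta_N$,
$(\bar\chi^i)$ has law $\eta_0^{\otimes N}$, and $\chi^1-\bar\chi^1\to0$ in
probability.
\end{lemma}

This fact is known \cite{HM14}, and we recall its proof in
Appendix~\ref{a-init}. Write $\chi^i=(X^i_0,\ld^i_0)$ and
$\bar\chi^i=(\bar X^i_0,\bar\ld^i_0)$, and let both families generate $\sF_0$.
Take $B^i$ and $\Pi^i$ as in Section~\ref{ss-exist}, and form the two noises
$\omega^i:=(\chi^i,B^i,\Pi^i)$ and $\bar\omega^i:=(\bar\chi^i,B^i,\Pi^i)$. We
compare three systems.
\begin{enumerate}[(1)]
\item The particles $X^i=X^i[a^i]$ are the strong solution driven by
  $(\omega^i)$.
\item Let $\bar a^i$, $\bar A^i$, $\bar\xi^i$ and
  $\bar Y^i=(\bar X^i,B^i,\bar\ld^i)$ be the values at $\bar\omega^i$ of
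  $a^*$, $A^{a^*}$, $\xi$ and the process $Y^*$ of \eqref{Ystar}. The
  $\bar Y^i$ are independent with law $P$.
\item The intermediate positions
  $\tilde X^i:=X^i[\bar a^i]=\bar X^i+\xi^i-\bar\xi^i$ have the initial data
  of the first system and the excitations of the second.
\end{enumerate}
Their collision local times are denoted by $\ell^{i,j}$, $\bar\ell^{i,j}$ and
$\tilde\ell^{i,j}$. Relabeling the noises relabels all three systems, by the
uniqueness in Lemma~\ref{l-build}, so they are jointly exchangeable. By
Proposition~\ref{p-fixed} and \eqref{Abound}, $\bar a^i\le C$ and
$\bar A^i\le C$ on $[0,T]$.

\subsection{The initial data}
\begin{lemma}\label{l-eps}
We have $\norm{\tilde X^1-\bar X^1}_T\to0$ in probability, and
\[
  \varepsilon_N:=\E\norm{\tilde\ell^{1,2}-\bar\ell^{1,2}}_T\to0 .
\]
\end{lemma}

\begin{proof}
Given $\sF_0$, the number of jumps that $\xi^i$ and $\bar\xi^i$ do not share
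is Poisson with mean $|\ld^i_0-\bar\ld^i_0|$. So, with probability tending to
one, $\tilde X^i-\bar X^i$ is the constant $X^i_0-\bar X^i_0$ for $i=1,2$.
This proves the first claim. On the same event,
$\tilde\ell^{1,2}=\ell(\bar X^1-\bar X^2-x_N)$ for a random level $x_N$ that
tends to zero in probability. The field
$(t,x)\mapsto\ell_t(\bar X^1-\bar X^2-x)$ is continuous, and its law does not
depend on $N$. Hence $\norm{\tilde\ell^{1,2}-\bar\ell^{1,2}}_T\to0$ in
probability. Both $\tilde X^1-\tilde X^2$ and $\bar X^1-\bar X^2$ have rate
$\bar a^1+\bar a^2\le C$. By Lemma~\ref{l-square}, their local times are
bounded in $L^2$, so the convergence also holds in $L^1$.
\end{proof}

\subsection{The intensity}
\begin{proposition}\label{p-couple}
Let $\delta_N:=\varepsilon_N+N^{-1/2}+|N\gamma_N-\kappa|$. Then
\[
  \sup_{t\le T}\E|a^1_t-\bar a^1_t|
  +\E\norm{\ell^{1,2}-\bar\ell^{1,2}}_T
  +\Prob\bigl(\norm{X^1-\tilde X^1}_T>0\bigr)\le C\delta_N .
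\]
\end{proposition}

\begin{proof}
The function $d(t):=\E|a^1_t-\bar a^1_t|$ is integrable on $[0,T]$, by
Proposition~\ref{p-nonexpl}. We compare $\ell^{1,2}$ with $\tilde\ell^{1,2}$
by \eqref{lip}, with $b^i=\bar a^i$. By exchangeability, for $j\ne1$ and
$t\le T$,
\begin{equation}\label{pairerr}
  \E\norm{\ell^{1,j}-\bar\ell^{1,j}}_t\le\varepsilon_N+C\int_0^td(s)\,\dd s .
\end{equation}
By \eqref{ruleN} and the equation $\bar a^1=\kappa\,\Theta(\bar A^1)$, we have
$a^1-\bar a^1=\Theta(\Delta)$, where
\[
  \Delta:=\gamma_N\sum_{j\ne1}(\ell^{1,j}-\bar\ell^{1,j})
  +\gamma_N\sum_{j\ne1}(\bar\ell^{1,j}-\bar A^1)
  +\bigl((N-1)\gamma_N-\kappa\bigr)\bar A^1 .
\]
Fix $s\le t\le T$. The first term of $\Delta_s$ is controlled by
\eqref{pairerr}. Given $\bar\omega^1$, the summands in the second term are
independent, and they are centered by Lemma~\ref{l-cond}. By
Lemma~\ref{l-square}, this term has $L^2$ norm at most
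$C\gamma_N\sqrt N\le CN^{-1/2}$. The third term is at most $C\delta_N$ in
absolute value. Therefore, by \eqref{Theta},
\[
  d(t)\le2\sup_{s\le t}\E|\Delta_s|\le C\delta_N+C\int_0^td(s)\,\dd s .
\]
Gronwall's lemma gives $d\le C\delta_N$ on $[0,T]$. The other two bounds
follow from \eqref{pairerr} and \eqref{split}.
\end{proof}

\subsection{Propagation of chaos}
\begin{proof}[Proof of Theorem~\ref{t-main}\ref{i-chaos} and~\ref{i-rate}]
By Lemma~\ref{l-eps} and Proposition~\ref{p-couple},
$\norm{X^1-\bar X^1}_T$ and $\norm{\ell^{1,2}-\bar\ell^{1,2}}_T$ tend to zero
in probability, as does $\ld^1_t-\bar\ld^1_t$ for each $t\le T$. The processes
$f_t:=e^t\ld^1_t$ and $\bar f_t:=e^t\bar\ld^1_t$ are nondecreasing. So, for
any partition $(t_m)$ of $[0,T]$,
\[
  \norm{f-\bar f}_T\le\max_m|f_{t_m}-\bar f_{t_m}|
  +\max_m(\bar f_{t_{m+1}}-\bar f_{t_m}).
\]
Since $\bar f$ is continuous and its law does not depend on $N$, it follows
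that $\norm{\ld^1-\bar\ld^1}_T\to0$ in probability.

Put $\bar Y^{i,j}:=(\bar Y^i,\bar Y^j,\bar\ell^{i,j})$, which has law $P_2$.
The horizon $T$ was arbitrary, and the $J_1$ topology has a metric dominated
by a metric of locally uniform convergence. So the distance between $Y^{1,2}$
and $\bar Y^{1,2}$ in $\Omega_2$ tends to zero in probability. Together with
exchangeability, this gives the convergence of the laws of $Y^{1,2}$ and of
$(Y^1,\dots,Y^k)$.

Let $F$ be bounded and Lipschitz on $\Omega_2$, and let $S_N$ be the average
of $F(\bar Y^{i,j})$ over $i\ne j$. Then
\[
  \E\Bigl|\int F\,\dd R_N-S_N\Bigr|\le\E|F(Y^{1,2})-F(\bar Y^{1,2})|\to0 .
\]
The mean of $S_N$ is $\int F\,\dd P_2$. Its variance is $O(1/N)$, because
terms with disjoint pairs of indices are independent. Countably many such $F$
determine weak convergence, so $R_N\to P_2$ in probability. Taking first
marginals gives $Q_N\to P$, and \ref{i-chaos} is proved.

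If $\eta_N=\eta_0^{\otimes N}$, we may take $\bar\chi^i=\chi^i$. Then
$\tilde X^i=\bar X^i$ and $\varepsilon_N=0$. By Proposition~\ref{p-couple},
$(X^1,\dots,X^k)$ and $(\bar X^1,\dots,\bar X^k)$ coincide on $[0,T]$ outside
an event of probability at most $Ck\delta_N$. This proves \ref{i-rate}.
\end{proof}

\appendix
\section{Construction and Poisson representation}

\subsection{Construction up to explosion}\label{a-build}
\begin{proof}[Proof of Lemma~\ref{l-build}]
Almost surely, no two atoms of the $\Pi^i$ occur at the same time, only
finitely many have $(s,y)$ in any bounded set, and the differences $B^i-B^j$
have jointly continuous occupation densities. Fix such a value of the noise,
and put $T_0:=0$.

Suppose that the first $n$ jumps are known. Continue each $X^i$ after $T_n$ by
the increments of $B^i$ alone, and compute provisional excitations from the
rule. They are continuous, by Section~\ref{ss-pwb} or by the bound on $v$. So,
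among the atoms after $T_n$ that they accept, there is a first one, unless
there is none. Both rules express the excitations at time $t$ through the
positions on $[0,t)$. Hence, in any solution with these $n$ jumps, the
excitations equal the provisional ones up to and including the next jump time.
The next jump must therefore be this first atom, and there is no further jump
if there is no such atom. Conversely, this choice satisfies the equations on
$[0,T_{n+1}]$. Induction gives existence and uniqueness.

Each step is measurable, and the decision to accept an atom at time $s$ uses
only the noise up to time $s$. So the solution is measurable and adapted.
Under \eqref{rulev}, $a$ is bounded on bounded intervals, so only finitely
many atoms are accepted in bounded time.
\end{proof}

\subsection{Poisson representation}\label{a-rep}
Theorem~II.7.4 of \cite{IW89} applies to a point process with integrable
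counting process and compensator $k_s(\cdot)\,\dd s$. It assumes that $k_s$ is
the image of a fixed $\sigma$-finite measure $m$ on a standard Borel space
under a predictable map $\theta_s$, where points sent to a cemetery state are
discarded. It concludes that, on an extension of the filtered space that
preserves martingales, the process is the image under $\theta$ of a Poisson
point process with intensity $\dd s\otimes m$ in the extended filtration.

For Proposition~\ref{p-rep}, regard $(\mu^i)$ as one point process with marks
in $[N]\times E$. Let $m$ be the product of counting measure on $[N]$, $\nu$
and Lebesgue measure. Set $\theta_s(i,z,y):=(i,z)$ if $p^i_s<y\le q^i_s$, and
discard all other points. By Theorem~II.6.3 of \cite{IW89}, a Brownian motion
and a Poisson point process in a common filtration are independent. Applying
this under $\Prob(\,\cdot\mid A)$, for $A\in\sF_0$, shows that they are also
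jointly independent of $\sF_0$.

\section{Coupling of chaotic initial data}\label{a-init}
\begin{proof}[Proof of Lemma~\ref{l-init}]
Let $(\alpha^i)$ and $(\bar\alpha^i)$ be independent, with laws $\eta_N$ and
$\eta_0^{\otimes N}$. For bounded continuous $\phi$, exchangeability and the
convergence of the two-particle marginals give
$\frac1N\sum_i\phi(\alpha^i)\to\int\phi\,\dd\eta_0$ in $L^2$. So the empirical
measure of $(\alpha^i)$ tends to $\eta_0$ in probability, and so does that of
$(\bar\alpha^i)$. The Wasserstein distance for the bounded metric
$1\wedge|\cdot|$ metrizes weak convergence. By Birkhoff's theorem on doubly
stochastic matrices, its value on the two empirical measures is
\[
  w_N=\min_\pi\frac1N\sum_{i=1}^N1\wedge|\alpha^i-\bar\alpha^{\pi(i)}|,
\]
where $\pi$ runs over the permutations of $[N]$. Hence $\E w_N\to0$.

Let $\pi$ be the first minimizer in a fixed ordering, and let $\tau$ be an
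independent uniform permutation. Put
$(\chi^i,\bar\chi^i):=(\alpha^{\tau(i)},\bar\alpha^{\pi\tau(i)})$. These pairs
are exchangeable. Each of $\tau$ and $\pi\tau$ is uniform and independent of
$(\alpha,\bar\alpha)$, so the two families keep the laws $\eta_N$ and
$\eta_0^{\otimes N}$. Finally, $\E[1\wedge|\chi^1-\bar\chi^1|]=\E w_N\to0$.
\end{proof}

\end{document}
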